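\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\numberwithin{equation}{section}

\begin{document}

\title[Pfaffian Ideals and the Non-Lefschetz Locus]
{Pfaffian Ideals and the Non-Lefschetz Locus of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a general Artinian complete intersection of arbitrary
degrees in $n$ variables, in characteristic zero. For $n\leq 4$ and
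every $k\geq 1$ we show that the forms of degree $k$ which do not act
on $A$ with maximal rank make up a locus of the expected codimension.
This extends the theorems of Boij, Migliore, Mir\'o-Roig and Nagel
($k=1$) and of Marangone ($k=2$, $n=3$). The determinantal schemes
involved are reduced, and $A$ has homogeneous zero divisors only in
the degrees where a dimension count forces them. The same holds in
five variables if one generator is a quadric. In any number of
variables we get the expected codimension in explicit ranges of $k$.
\end{abstract}

\maketitle

Mathematical Subject Classification (2020): primary: 13E10, 13C40,
secondary: 14M06, 14M10, 14M12.

Keywords: Lefschetz property, non-Lefschetz locus, complete
intersection, Pfaffian ideal, linkage, uniform position.

\section{Introduction}

Let $R=K[X_1,\ldots,X_n]$, $n\geq 2$, where $K$ is algebraically
closed of characteristic zero. A regular sequence of forms
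$f_1,\ldots,f_n$ of degrees $d_1\leq\ldots\leq d_n$ defines a
Gorenstein algebra
$$A=R/(f_1,\ldots,f_n)=A_0\oplus\ldots\oplus A_e,\qquad
e=\sum_{i=1}^n(d_i-1).$$
Its Hilbert function $h_i=\dim_K A_i$ is symmetric and unimodal, and
it depends only on the \emph{type} $(d_1,\ldots,d_n)$. For $k\geq 1$
and $u\geq 0$ with $2u+k\leq e$ we consider the locus
$$\shL_{k,u}=\{[q]\in\PP(A_k):\ A_u\stackrel{\cdot q}{\longrightarrow}
A_{u+k}\text{ is not injective}\}.$$
It is the scheme defined by the maximal minors of a matrix of linear
forms. If we put $\delta=h_{u+k}-h_u$, then its \emph{expected
codimension} is $\min\{\delta+1,h_k\}$, where codimension $h_k$ means
that it is empty. Since $A$ is Gorenstein, these loci increase with
$u$, and the one with $u=\lfloor (e-k)/2\rfloor$ consists of all forms
which fail to have maximal rank in some degree. It is called the
\emph{non-Lefschetz locus of hypersurfaces of degree $k$}.

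By Stanley's theorem on monomial complete intersections
\cite{stanley}, the loci $\shL_{k,u}$ are proper subsets when the
$f_i$ are general. It is a finer problem to decide whether they have
the expected codimension. For $k=1$ this was conjectured by Boij,
Migliore, Mir\'o-Roig and Nagel \cite[Conjecture 4.3]{bmmn}, who proved
it for $n\leq 4$. Marangone related the case $n=3$ to jumping lines of
vector bundles \cite{marangonelines}, and she solved the problem for
conics, that is, for $k=2$ and $n=3$ \cite{marangoneconics}. Monomial
complete intersections are of little help here, because their loci are
usually too large (cf.\ \cite[Section 3]{bmmn}).

We solve the problem in four variables, for all types and all $k$. More
precisely, we prove in Corollary \ref{main} that for $n\leq 4$, and for
$n=5$ with $d_1=2$, all the schemes $\shL_{k,u}$ of a general complete
intersection are reduced and of the expected codimension and degree.
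Corollary \ref{zerodivisors} then determines the degrees in which $A$
has zero divisors. For arbitrary $n$ our results are partial. The
non-Lefschetz locus has the expected codimension if $k\geq e-2d_n$
(Corollary \ref{largek}). For the types
$(d_1,\ldots,d_{n-4},d,d,d,d)$ it has the expected codimension once $k$
exceeds a constant multiple of $\sqrt d$ (Corollary \ref{fourlarge}).

The method is to specialize $f_1,\ldots,f_n$ to forms which have many
common zeros in uniform position. Then $\shL_{k,u}$ degenerates to a
union of linear spaces (Theorem \ref{criterion}). Points in uniform
position are already used in \cite[Section 4]{bmmn} to describe the
non-Lefschetz linear forms when $d_n$ is large. In our setting the
points have to be zeros of all $n$ forms, and their number may exceed
by far the number of points which can be imposed on any one of the
forms. We obtain them from the description of almost complete
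intersections by Buchsbaum and Eisenbud \cite{be}, as links of Pfaffian
ideals. Herzog's theorem on the conormal module \cite{herzog} then
allows us to remove the zeros one at a time (Proposition
\ref{smoothing}), much as one smooths the nodes of a plane curve
independently.

The properties that we prove for a general complete intersection define
constructible conditions over $\mathbb{Q}$ on the coefficients of the
$f_i$. We may and do therefore assume that $K=\CC$. We allow generators
of degree one.

\section{Common zeros and the non-Lefschetz locus}

We fix homogeneous coordinates for each point that occurs, so that
forms can be evaluated at it. The first observation is that in low
degrees the Hilbert function does not detect a finite set of common
zeros.

\begin{proposition}\label{koszul}
Let $f_1,\ldots,f_n\in R$ be forms of degrees $d_1,\ldots,d_n$ whose
zero scheme $X\subset\PP^{n-1}$ is finite and not empty, and put
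$B=R/(f_1,\ldots,f_n)$. If $X$ imposes independent conditions on $R_s$,
then $\dim_K B_j=h_j$ for all $j\leq e-s$.
\end{proposition}

\begin{proof}
The ideal has grade $n-1$. So the Koszul homology modules $H_p$ of
$f_1,\ldots,f_n$ vanish for $p\geq 2$, and
$H_1\cong\Ext^{n-1}_R(B,R)(-e-n)$. By local duality
$$(H_1)_j\cong H^1_{R_+}(B)_{e-j}^*.$$
The group $H^1_{R_+}(B)_{e-j}$ is the cokernel of
$R_{e-j}\to H^0(X,\mathcal{O}_X(e-j))$, which is zero for $e-j\geq s$.
In these degrees $\dim_K B_j$ is the Euler characteristic of the Koszul
complex, and this is $h_j$.
\end{proof}

\begin{definition}
Let $0\leq s\leq e/2$. A \emph{model of level $s$} for the type
$(d_1,\ldots,d_n)$ is an element
$(f_1,\ldots,f_n)\in\bigoplus_i R_{d_i}$ whose zero scheme
$X\subset\PP^{n-1}$ has the following properties.
\begin{enumerate}
\item $X$ consists of $h_s$ reduced points.
\item For $0\leq i\leq s$, any $h_i$ points of $X$ impose independent
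conditions on $R_i$.
\end{enumerate}
\end{definition}

A model is not a regular sequence, but it controls the general one.

\begin{theorem}\label{criterion}
Let $2u+k\leq e$, $\delta=h_{u+k}-h_u$ and $s=\min\{u+k,e-u-k\}$.
Suppose that the type $(d_1,\ldots,d_n)$ has a model of level $s$. Then
a general complete intersection of this type satisfies the following.
\begin{enumerate}
\item If $\delta+1\geq h_k$, then $\shL_{k,u}$ is empty.
\item If $\delta+1<h_k$, then $\shL_{k,u}$ is reduced and
arithmetically Cohen--Macaulay, of codimension $\delta+1$ and degree
$\binom{h_{u+k}}{\delta+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U\subset\bigoplus_iR_{d_i}$ be the set of tuples $f$ for which
$R/(f)$ has dimension $h_u$ in degree $u$ and $h_{u+k}$ in degree
$u+k$. These are the generic values, so $U$ is open and the two graded
pieces form vector bundles on it. The maximal minors of the
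multiplication map define a subscheme $Z\subset U\times R_k$ whose
fibers $Z_f$ are cones. If $f$ is a regular sequence, then $Z_f$ is the
preimage under $R_k\to A_k$ of the affine cone over $\shL_{k,u}$.

Now let $f$ be a model of level $s$, with zero scheme $X$ and quotient
ring $B$. We have $u\leq s\leq u+k\leq e-s$ and $h_s=h_{u+k}$. By
Proposition \ref{koszul} the model lies in $U$, and evaluation is an
isomorphism $B_{u+k}\to K^X$. Let $M$ be the matrix of the evaluation
map $B_u\to K^X$. All its maximal minors are nonzero, by property (2)
of a model. Multiplication by $q\in R_k$ has the matrix
$$\operatorname{diag}\bigl(q(p)\bigr)_{p\in X}\cdot M .$$
Therefore the ideal of $Z_f$ is generated by the products
$\prod_{p\in T}q(p)$, where $T$ runs through the subsets of $X$ with
$h_u$ elements. As a set, $Z_f$ consists of the forms which vanish in
at least $h_s-h_u+1=\delta+1$ points of $X$.

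Every subset of $X$ with at most $h_k$ elements imposes independent
conditions on $R_k$. For $k\leq s$ this is property (2), and for $k>s$
all of $X$ does so. Hence $Z_f$ has codimension at least
$\min\{\delta+1,h_k\}$. By semicontinuity the general fiber of $Z$
satisfies the same bound, which proves (1).

Assume that $\delta+1<h_k$. No component of a fiber can have
codimension greater than $\delta+1$. So after shrinking $U$ around $f$,
both $Z$ and all its fibers are determinantal of the generic
codimension $\delta+1$. They are thus Cohen--Macaulay, the fibers have
the stated degree, and $Z$ is flat over $U$. The components of $Z_f$
are the linear spaces given by the vanishing in $\delta+1$ points of
$X$. As $\delta+2\leq h_k$, a general form in such a component vanishes
in none of the remaining $h_u-1$ points. Near this form the ideal of
$Z_f$ is therefore generated by $\delta+1$ independent linear forms. So
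$Z_f$ is generically reduced, hence reduced. Reducedness of the fibers
is an open condition in the flat projective family
$\PP(Z)\to U$, and (2) follows.
\end{proof}

We use the \emph{Uniform Position Principle} of Harris in the following
form (cf.\ \cite[Chapter III, \S 1]{acgh}). Suppose that a linear system
maps an integral curve birationally onto its image. Then the moving
part of its general member is reduced, and the monodromy group on the
points of this moving part is the full symmetric group. Equivalently,
for every $r$ the pairs consisting of a general member and an ordered
$r$-tuple of distinct points of its moving part form an irreducible
variety. In particular, if the curve lies in $\PP^{n-1}$, all subsets
of the same cardinality have the same Hilbert function.

\begin{corollary}\label{largek}
Every type has a model of level $s$ for $s\leq\min\{d_n,e/2\}$. In
particular, for $k\geq e-2d_n$ the non-Lefschetz locus of hypersurfaces
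of degree $k$ of a general complete intersection has the expected
codimension.
\end{corollary}

\begin{proof}
General forms $f_1,\ldots,f_{n-1}$ define a reduced set $\Pi$ in
uniform position. Its Hilbert function $H$ satisfies
$h_i=H(i)-H(i-d_n)$. Choose a subset $X\subseteq\Pi$ with $h_s$
elements. It has property (2), since $h_i\leq H(i)$. If $X=\Pi$ we take
$f_n=0$. Otherwise we have $h_s<H(d_n)$. Indeed, for $s=d_n$ we have
$h_s=H(d_n)-1$, and for $s<d_n$ we use that $H$ increases strictly
until it reaches the value $|\Pi|$. So $X$ together with any further
point of $\Pi$ imposes independent conditions on $R_{d_n}$, and a
general form $f_n$ through $X$ vanishes in no other point of $\Pi$.

For the last assertion, note that $u=\lfloor(e-k)/2\rfloor$ gives
$s\leq\lceil (e-k)/2\rceil\leq d_n$.
\end{proof}

\section{Links of Pfaffian ideals}

For the type $(d,d,d,d)$ we need models up to level $2d-2$, whereas
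Corollary \ref{largek} stops at level $d$. In this section we construct
the missing ones.

Let $n\geq 4$. We choose $f_1,\ldots,f_{n-4}$ general and put
$$S=R/(f_1,\ldots,f_{n-4}),\qquad Y=\Proj S,\qquad
\varepsilon=\sum_{i=1}^{n-4}(d_i-1).$$
So $Y$ is a smooth threefold, and for $n=4$ we have $Y=\PP^3$ and
$\varepsilon=0$. We write $a_1\leq a_2\leq a_3\leq a_4$ for the last
four degrees and set
$$t=a_1+a_2+a_3-a_4-3,\qquad b=\lfloor t/2\rfloor+1,\qquad
s_0=b+a_4-1 .$$
Since $t\leq 2a_2-3$ and $e=\varepsilon+t+2a_4-1$, we have
\begin{equation}\label{numerics}
b+1\leq a_2\qquad\text{and}\qquad
s_0=\Bigl\lfloor\frac{e-\varepsilon+1}{2}\Bigr\rfloor .
\end{equation}
Until Theorem \ref{models} we assume $t\geq 0$.

We need two facts on an alternating matrix of odd size whose entries
are forms of positive degree in $S$. Suppose that the ideal $J$ of its
submaximal Pfaffians has grade three.

First, $S/J$ is Gorenstein, and its minimal free resolution over $S$ is
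the self-dual complex of length three with the given matrix in the
middle \cite{be}.

Second, $S/J^2$ is Cohen--Macaulay. For the generic alternating matrix
this follows from Herzog's theorem that the conormal module of a
Gorenstein ideal of height three in a regular ring is Cohen--Macaulay
\cite{herzog}. It passes to $S$ because the perfection of the generic
ideal $J^2$ is preserved under specializations which preserve the grade
(cf.\ \cite[Section 3]{brunsvetter}).

Put $m=\min\{a_1,b\}$ and
$$(b_0,b_1,\ldots,b_{2r})=\begin{cases}
(m,b,\ldots,b)\text{ with }2r=2m, & t\text{ even},\\
(m,b,\ldots,b)\text{ with }2r=m, & t\text{ odd, }m\text{ even},\\
(m,b,\ldots,b,b+1)\text{ with }2r=m+1, & t\text{ odd, }m\text{ odd}.
\end{cases}$$
In each case $\sum_i b_i=r(t+3)$, and $t+3-b_i-b_j>0$ for $i\neq j$.
Take a general alternating matrix over $S$ whose entry in position
$(i,j)$ has degree $t+3-b_i-b_j$. Its submaximal Pfaffians
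$P_0,\ldots,P_{2r}$ have degrees $b_0,\ldots,b_{2r}$. Let $J$ be the
ideal which they generate.

The entries are general sections of globally generated line bundles.
By generic smoothness the matrix is therefore transversal to the rank
stratification of alternating matrices. In odd size the degenerate
strata have codimension $3,10,\ldots$, and in even size they have
codimension $1,6,\ldots$. Hence $J$ has grade three and is the
homogeneous ideal of a reduced finite set $G\subset Y$, and $P_0$
defines a smooth surface in $Y$. This surface is ample, so it is
connected. The resolution of $S/J$ ends with $S(-t-3)$.

If $a_1\leq b$ we put $g_1=P_0$. If $a_1>b$ we choose a general
$g_1\in J_{a_1}$. We then choose general $g_2\in J_{a_2}$ and
$g_3\in J_{a_3}$ and put $\fc=(g_1,g_2,g_3)\subset S$. In both cases
\begin{equation}\label{generators}
\text{every $P_i$ other than $g_1$ has degree at least $b$.}
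\end{equation}

\begin{proposition}\label{link}
The ideal $\fc$ defines a reduced finite set $\Pi=G\sqcup X$, and the
following holds.
\begin{enumerate}
\item The ideal of $X$ in $S$ is $(g_1,g_2,g_3,g_4)$ for a form $g_4$
of degree $a_4$.
\item As $g_3$ varies, the monodromy group on $X$ is the full symmetric
group.
\item For $0\leq i\leq s_0$ we have $|X|\geq h_i$, and any $h_i$ points
of $X$ impose independent conditions on $R_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\geq b+1$ the linear system $J_a$ generates the ideal sheaf of
$G$, and it contains $P_1S_{a-b}$. So it maps every subvariety of $Y$
on which $P_1$ does not vanish identically birationally onto its image.

The surface $V(g_1)$ is integral and smooth along $G$. We have seen
this for $g_1=P_0$, and for $a_1>b$ it follows from Bertini's theorem.
The form $P_1$ is not a multiple of $g_1$, in the first case because
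the $P_i$ are minimal generators and in the second case for degree
reasons. By \eqref{numerics} the remark on $J_a$ applies to $a_2$ and
$a_3$. Thus $V(g_1,g_2)$ is an integral curve, the system $J_{a_3}$ is
birational on it, and $g_1,g_2,g_3$ generate the maximal ideal at each
point of $G$. Hence $X$ is the moving part of a general member of this
system. The Uniform Position Principle shows that $\Pi$ is reduced and
gives (2).

The ideal of $X$ is $\fc:J$. By the standard isomorphisms of linkage
(cf.\ \cite{peskineszpiro}),
\begin{align*}
(\fc:J)/\fc&\cong\Hom_S(S/J,S/\fc)\\
&\cong\Ext^3_S(S/J,S)(-a_1-a_2-a_3)\cong (S/J)(-a_4).
\end{align*}
This proves (1). By \eqref{generators} the ideals $J$ and $\fc$ agree
in degrees less than $b$. So for $i\leq s_0$ the Hilbert function of
$X$ has the value
$$\dim_K(S/\fc)_i-\dim_K(S/\fc)_{i-a_4}=h_i .$$
Together with (2) this gives (3).
\end{proof}

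Next we deform $g=(g_1,\ldots,g_4)$ in the vector space
$V=\bigoplus_{l=1}^4S_{a_l}$. For $p\in X$ and $g'\in V$ close to $g$,
the forms $g_1',g_2',g_3'$ have a unique common zero $p(g')\in Y$ close
to $p$. It is simple, and we choose its coordinates holomorphically in
$g'$. Put
$$w_p(g')=g_4'\bigl(p(g')\bigr).$$
The zero scheme of $g'$ consists of the reduced points $p(g')$ with
$w_p(g')=0$. On the affine cone over $Y$ there is a unique relation
$$\sum_{l=1}^4\chi_l(p)\,dg_l(p)=0\qquad\text{with }\chi_4(p)=1,$$
and implicit differentiation gives the differential of $w_p$ at $g$ as
$$dw_p(\varphi_1,\ldots,\varphi_4)=\sum_{l=1}^4\chi_l(p)\varphi_l(p).$$
We put
\begin{equation}\label{defect}
\rho=\binom{2a_1+2}{2}\dim_K S_{e-2s_0-2}.
\end{equation}

\begin{proposition}\label{smoothing}
The space of linear relations among the functionals $dw_p$, $p\in X$,
has dimension at most $\rho$. Moreover, any $|X|-\rho$ of these
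functionals are linearly independent.
\end{proposition}

\begin{proof}
The set $\Pi$ is a reduced complete intersection in $\PP^{n-1}$, and
the canonical module of $S/\fc$ is $(S/\fc)(\theta)$ with
$\theta=e-a_4$. This is the Cayley--Bacharach theorem, and it means the
following. There are nonzero constants $\lambda_p$, $p\in\Pi$, such
that for every $j$ the images of $S_j$ and $S_{\theta-j}$ in $K^\Pi$
are orthogonal complements with respect to the form
$\sum_p\lambda_px_py_p$.

Consider a relation, written as $\sum_{p\in X}\lambda_pc_p\,dw_p=0$.
For each $l$ the vector $(c_p\chi_l(p))_{p\in X}$, extended by zero on
$G$, is orthogonal to $S_{a_l}$. Hence there are forms
$\gamma_l\in J_{\theta-a_l}$, unique modulo $\fc$, with
$$\gamma_l(p)=c_p\chi_l(p)\qquad\text{for all }p\in X.$$
Since $\gamma_4(p)=c_p$, the class of $\gamma_4$ modulo $\fc$ depends
linearly on the relation and determines it. We claim that
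$\gamma_4\in J^2+\fc$.

The form $\Psi=\sum_{l=1}^4\gamma_lg_l$ vanishes on $G$ and on $X$, so
we can write $\Psi=\sum_{l=1}^3\beta_lg_l$. At $p\in X$ we get
$$\sum_{l=1}^3\beta_l(p)\,dg_l(p)=d\Psi(p)
=c_p\sum_{l=1}^4\chi_l(p)\,dg_l(p)=0 .$$
The differentials of $g_1,g_2,g_3$ are independent at $p$, so the
$\beta_l$ vanish on $X$. By Proposition \ref{link}(1) there are forms
$\alpha_l$ with $\beta_l\equiv\alpha_lg_4$ modulo $\fc$. Comparing the
two expressions for $\Psi$ gives
$$g_4\Bigl(\gamma_4-\sum_{l=1}^3\alpha_lg_l\Bigr)\in
-\sum_{l=1}^3\gamma_lg_l+\fc^2\subseteq J^2 .$$
The ring $S/J^2$ is Cohen--Macaulay and $g_4$ vanishes in no point of
$G$. So $g_4$ is not a zero divisor on $S/J^2$, and the claim follows.

The degree of $\gamma_4$ is $e-2a_4=2b+(e-2s_0-2)$. By
\eqref{generators}, the ideal $J^2$ is generated modulo $\fc$ by at
most $\binom{2a_1+2}{2}$ forms, each of degree at least $2b$. As
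$\dim_KS_j$ is nondecreasing in $j$, the component of $(J^2+\fc)/\fc$
in the degree of $\gamma_4$ has dimension at most $\rho$. This is the
first assertion.

It follows that some $|X|-\rho$ of the functionals are independent.
Whether a given subset is independent does not depend on the choice of
$g_4$, which is unique up to a scalar and up to $\fc$, because another
choice amounts to a linear automorphism of $V$ preserving zero schemes.
It is therefore an algebraic condition on $g_3$ and the subset. By
Proposition \ref{link}(2) it holds, for general $g_3$, for all subsets
of the same cardinality.
\end{proof}

\begin{theorem}\label{models}
Let $n\geq 4$, let $s_0=\lfloor(e-\varepsilon+1)/2\rfloor$, and let
$\rho$ be given by \eqref{defect}. Suppose that
$0\leq s\leq\min\{s_0,e/2\}$ and that
$$\rho=0\qquad\text{or}\qquad h_s+\rho<h_{s_0}.$$
Then the type $(d_1,\ldots,d_n)$ has a model of level $s$.
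\end{theorem}

\begin{proof}
If $t<0$, then $s_0<d_n$ and Corollary \ref{largek} applies. So let
$t\geq 0$. By Proposition \ref{link}(3) we can choose a subset
$T\subseteq X$ with $h_s$ elements. By Proposition \ref{smoothing} and
the hypothesis, the functionals $dw_p$, $p\in T$, are independent, and
they remain so after adding the functional of any other point of $X$.
Hence the equations $w_p=0$, $p\in T$, define a smooth germ at $g$ on
which none of the other $w_p$ vanishes identically.

Take a general $g'$ in this germ. Its zero scheme is reduced and is a
small perturbation of $T$. By Proposition \ref{link}(3) the set $T$ has
property (2) of a model, and this property is open. So
$f_1,\ldots,f_{n-4}$ together with lifts of $g_1',\ldots,g_4'$ to $R$
form a model of level $s$.
\end{proof}

We can now prove our main result.

\begin{corollary}\label{main}
Let $A$ be a general complete intersection of type $(d_1,\ldots,d_n)$.
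Assume one of the following:
\begin{enumerate}
\item $n\leq 4$;
\item $n=5$ and $d_1=2$;
\item $e$ is odd, and either $n=5$, $d_1=3$ or $n=6$, $d_1=d_2=2$.
\end{enumerate}
Then for all $k\geq 1$ and $u\geq 0$ with $2u+k\leq e$ the scheme
$\shL_{k,u}$ has the expected codimension $\min\{\delta+1,h_k\}$. If it
is not empty, it is reduced and arithmetically Cohen--Macaulay of degree
$\binom{h_{u+k}}{\delta+1}$. In particular, the non-Lefschetz locus of
hypersurfaces of every degree has the expected codimension.
\end{corollary}

\begin{proof}
Adding a variable and a general linear generator does not change the
general algebra $A$, so we may assume $n\geq 4$. In all three cases we
have $\varepsilon\leq 1$, or $\varepsilon=2$ with $e$ odd. Thus
$s_0\geq\lfloor e/2\rfloor$ by \eqref{numerics}, so $e-2s_0-2<0$ and
$\rho=0$. By Theorem \ref{models} there are models of all levels
$s\leq e/2$, and we apply Theorem \ref{criterion}.
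\end{proof}

\begin{corollary}\label{zerodivisors}
Let $A$ be as in Corollary \ref{main}, with $d_1\geq 2$, and let
$1\leq u,k\leq e$. There are nonzero elements $x\in A_u$ and $y\in A_k$
with $xy=0$ if and only if
$$h_u+h_k\geq h_{u+k}+2 .$$
\end{corollary}

\begin{proof}
The condition $xy=0$ consists of $h_{u+k}$ linear equations on the
Segre variety $\PP(A_u)\times\PP(A_k)$, which has dimension
$h_u+h_k-2$. So the inequality is sufficient. If $2u+k\leq e$, it is
necessary by Corollary \ref{main}. If $2u+k>e$, it always holds, since
then $h_{u+k}\leq h_u$, and either $h_k\geq 2$, or $k=e$ and
$h_{u+k}=0$.
\end{proof}

For larger $\varepsilon$ the number $\rho$ is positive, but it is small
compared with the Hilbert function when the last four degrees are
large.

\begin{corollary}\label{fourlarge}
Fix $d_1,\ldots,d_{n-4}$. There is a constant $C$ such that for every
$d\geq d_{n-4}$ and every $k$ with $C\sqrt d\leq k\leq e$, the
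non-Lefschetz locus of hypersurfaces of degree $k$ of a general
complete intersection of type $(d_1,\ldots,d_{n-4},d,d,d,d)$ has the
expected codimension.
\end{corollary}

\begin{proof}
By enlarging $C$ we may assume that $d$ is large. The Hilbert function
$h'$ of the type $(d,d,d,d)$ has its maximum $\mu$ in degree
$2d-2=s_0$, and
$$\mu-h'_{s_0-x}=dx^2-\tfrac12(x^3-x)\qquad\text{for }0\leq x\leq d .$$
This difference lies between $dx^2/2$ and $dx^2$. We have
$h_i=\sum_{j=0}^{\varepsilon}c_jh'_{i-j}$, where $c$ is the Hilbert
function of the type $(d_1,\ldots,d_{n-4})$. Put $D=\sum_jc_j$.

For $u=\lfloor(e-k)/2\rfloor$ the level $s$ in Theorem \ref{criterion}
satisfies $s_0-s\geq (k-1-\varepsilon)/2$. With
$x=\min\{s_0-s,d\}$ we obtain
$$h_{s_0}-h_s\geq D(\mu-d\varepsilon^2)-D(\mu-dx^2/2)
=Dd\,(x^2/2-\varepsilon^2).$$
On the other hand
$\rho=\binom{2d+2}{2}\dim_KS_{\varepsilon-2}$ is bounded by a constant
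multiple of $d^2$. So $h_s+\rho<h_{s_0}$ if $C$ and $d$ are large
enough, and Theorems \ref{models} and \ref{criterion} give the
assertion.
\end{proof}

\begin{examples}
The type $(2,2,2,2)$ has the Hilbert function $1,4,6,4,1$. A model of
level two is given by the four quadrics through six general points of
$\PP^3$. The non-Lefschetz linear forms of the general algebra are $20$
distinct points, and they specialize to the planes through three of the
six points.

The type $(2,2,2,3)$ has the Hilbert function $1,4,7,7,4,1$. For $k=2$
we have $\delta=3$, so the non-Lefschetz quadrics form a reduced
surface of degree $35$ in $\PP(A_2)=\PP^6$.

For the type $(d,d,d,d)$ with $d\geq 4$ and $k=3$ we have $h_3=20$ and
$\delta=3d-3$. The non-Lefschetz locus of cubics has dimension $9$,
$6$, $3$ and $0$ for $d=4,5,6,7$. For $d\geq 8$ every nonzero cubic,
however singular, acts on the general algebra with maximal rank in all
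degrees.
\end{examples}

Corollary \ref{main} settles the problem in at most four variables. For
$n\geq 5$ we make no claim beyond the cases covered by Corollary
\ref{largek} and Theorem \ref{models}.

\begin{thebibliography}{BMMN18}

\bibitem[ACGH85]{acgh}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss.
267, Springer, 1985.

\bibitem[BMMN18]{bmmn}
M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig and U.~Nagel, \emph{The
non-Lefschetz locus}, J. Algebra \textbf{505} (2018), 288--320;
arXiv:1609.00952.

\bibitem[BV88]{brunsvetter}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in
Math. 1327, Springer, 1988.

\bibitem[BE77]{be}
D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension
3}, Amer. J. Math. \textbf{99} (1977), 447--485.

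\bibitem[Her78]{herzog}
J.~Herzog, \emph{Ein Cohen-Macaulay-Kriterium mit Anwendungen auf den
Konormalenmodul und den Differentialmodul}, Math. Z. \textbf{163}
(1978), 149--162.

\bibitem[Mar21]{marangonelines}
E.~Marangone, \emph{The non-Lefschetz locus of vector bundles of rank 2
over $\PP^2$}, arXiv:2110.02377.

\bibitem[Mar24]{marangoneconics}
E.~Marangone, \emph{The non-Lefschetz locus of conics},
arXiv:2404.16238.

\bibitem[PS74]{peskineszpiro}
C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Sta80]{stanley}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the
Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1}
(1980), 168--184.

\end{thebibliography}

\end{document}
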